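\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{cor}[theorem]{{\sc Corollary}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}
\newtheorem{assumption}[theorem]{{\sc Assumption}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Poi}{Poisson}

\begin{document}
\title[Exact constants in Lyapunov's inequality]{Exact constants in Lyapunov's inequality for sums and non-randomly centered random sums}
\author{Claude}
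\date{Autonomous unpublished manuscript}

\begin{abstract}
For $0<\delta\leq1/100$ we find the best constant in the Berry-Esseen bound under moments of order $2+\delta$. We do so for arbitrary independent summands, for $n$ i.i.d. summands with any given $n$, and for non-randomly centered Binomial and Poisson random sums. Each constant is the maximum of an explicit function of one variable and is attained by a two-point, a Binomial or a Poisson distribution. For every $0<\delta<1$ we also find the asymptotically exact constant in the Kolmogorov distance, the Wasserstein distance and all $L^p$ distances between them.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Consider i.i.d. real random variables $\eta_1,\eta_2,\dotsc$, a nonnegative integer-valued index $N$ independent of them, and the \textit{random sum}
\begin{equation}\label{rs}
S_N:=\eta_1+\ldots+\eta_N\,.
\end{equation}
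D\"obler \cite{Doe} estimated the Kolmogorov and Wasserstein distances between the standardized version of $S_N$ and a standard normal variable $Z$. For the classical indices his bounds have the right order, and he notes that their constants are not optimal. For a constant, Binomial, Hypergeometric or Poisson index, $S_N$ is distributed as a sum of independent variables or as a limit of such sums. The question of the constants thus leads to \textit{Lyapunov's inequality}
\begin{equation}\label{lyap}
\sup_{x\in\R}\bigl|P(X_1+\ldots+X_n\leq x)-P(Z\leq x)\bigr|\leq C(\delta)\sum_{j=1}^nE|X_j|^{2+\delta}\,,\qquad0<\delta\leq1\,,
\end{equation}
for independent centered $X_j$ of total variance one. It is also called the Berry-Esseen-Katz inequality, after \cite{Katz}.

As far as we know, the least admissible $C(\delta)$ has not been determined in the literature for any $\delta>0$. For $\delta=1$, Esseen \cite{Ess} showed that it is at least $(3+\sqrt{10})/(6\sqrt{2\pi})=0.4097\ldots$, and Chistyakov \cite{Chi} proved that this value is asymptotically exact as the right hand side of \eqref{lyap} tends to zero. He and Cheng \cite{HC} recently showed that Esseen's constant is valid for i.i.d. summands once $n$ is very large. The case $n=1$ was treated by Bentkus and Kir\v{s}a \cite{BK}.

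For $\delta<1$ there are upper and lower bounds, surveyed in \cite{ShBook}. The value $1.8627$ of Korolev and Dorofeeva \cite{KD} is admissible for all $\delta$. In the degenerate case $\delta=0$ independence plays no role, and Cantelli's inequality gives the best constant $0.5409\ldots$ (see \cite[Lemma 12.2]{BR}). The asymptotically exact constants for $\delta<1$ were estimated by Shevtsova \cite{ShAE}. For Poisson random sums, bounds on the constants are given in \cite{KS,NS,ShCP}.

Our main result determines $C(\delta)$ for $0<\delta\leq1/100$. In the same range it gives the best constant for each fixed number of i.i.d. summands, and for Binomial and Poisson random sums whose summands have arbitrary sign and mean. This range is short, and we do not find the best constant for larger $\delta$. For all $\delta<1$, a second and simpler theorem identifies the asymptotically exact constants.

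The proof of the main result has three steps. If very small values of the summands carry a fair share of the variance, they act as a Gaussian component, and \eqref{lyap} holds with room to spare. Otherwise a sum violating \eqref{lyap} must be far from normal, and a concentration inequality of Stein type shows that it is almost extremal in Cantelli's inequality. Finally, we condition on the event that no summand exceeds $1$ and compare the sum with a sum of two-point variables. This comparison loses nothing at the extremal distributions.

The results and their consequences for random sums are stated in Section \ref{results}. Section \ref{stein} provides two inequalities of Stein type and a decomposition of the summands. The theorems are proved in Section \ref{proofs}, up to two elementary lemmas whose proofs are given in Section \ref{aux}.

\section{Main results}\label{results}
We write $\Phi$ and $\phi$ for the distribution function and the density of $Z$, and $F_X$ for the distribution function of a random variable $X$. The \textit{Kolmogorov} and \textit{Wasserstein distances} are
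\[d_\K(X,Y)=\|F_X-F_Y\|_\infty\quad\text{and}\quad d_\W(X,Y)=\|F_X-F_Y\|_1\,.\]
For $1<p<\infty$ the distance $\|F_X-F_Y\|_p$ is at most the larger of these two. We let $t_+=\max(t,0)$, $t_-=\max(-t,0)$ and $E[X;A]=E[X1_A]$.

\begin{assumption}\label{ass}
We have $0<\delta<1$ and $r:=2+\delta$. The random variables $X_1,\dotsc,X_n$ are independent and centered, with $\sum_jE[X_j^2]=1$ and $E|X_j|^r<\infty$. We put
\[W:=\sum_{j=1}^nX_j\quad\text{and}\quad L:=\sum_{j=1}^nE|X_j|^r\,.\]
\end{assumption}

Suppose for a moment that each $X_j$ takes the two values $-t/n$ and $1/t$, where $t>0$. Then $W$ is a standardized Binomial variable, $P(W\leq-t)=(1+t^2/n)^{-n}$, and $L$ equals
\[L_n(t):=\frac{t^{-\delta}+t^{r}n^{-1-\delta}}{1+t^2/n}\,.\]
Accordingly, we define
\begin{align}
C_n(\delta)&:=\max_{0<t\leq1/2}\frac{(1+t^2/n)^{-n}-\Phi(-t)}{L_n(t)}\,,\qquad n\in\N\,,\label{cn}\\
C_\infty(\delta)&:=\max_{0<t\leq1/2}t^\delta\bigl(e^{-t^2}-\Phi(-t)\bigr)\,.\label{cinf}
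\end{align}
In particular,
\[C_1(\delta)=\max_{0<t\leq1/2}\frac{1-(1+t^2)\Phi(-t)}{t^{-\delta}+t^{2+\delta}}\,.\]
The functions in \eqref{cn} converge uniformly to the function in \eqref{cinf}, so that $C_n(\delta)\to C_\infty(\delta)$.

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold with $0<\delta\leq1/100$.
\begin{enumerate}[{\normalfont(a)}]
\item We have $d_\K(W,Z)\leq C_1(\delta)L$, and equality is attained with $n=1$.
\item If $X_1,\dotsc,X_n$ are identically distributed, then $d_\K(W,Z)\leq C_n(\delta)L$, and equality is attained for every $n$.
\end{enumerate}
In both parts, equality is possible only if each $X_j$ takes at most two values.
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item To four decimals, $C_1(0.01)=0.5336$ and $C_\infty(0.01)=0.5317$. The limits as $\delta\to0$ are $0.5409$ and $0.5401$.
\item The number $1/100$ comes from our estimates and is not meant to be a threshold. Some restriction is necessary, since (a) fails for $\delta=1$ by \cite{Ess,BK}.
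\item Two-point and Poisson distributions are the customary test cases for lower bounds on such constants (see \cite{NS,ShBook}). The content of Theorem \ref{main} is the upper bound.
\end{enumerate}
\end{remark}

For the second theorem let
\[K_y(x):=\Phi(x-y)-\Phi(x)+y\phi(x)+\frac{y^2}{2}x\phi(x)\quad\text{and}\quad A_p(\delta):=\max_{y>0}\frac{\|K_y\|_p}{y^{2+\delta}}\,.\]
The maximum exists because $\|K_y\|_p=O(\min(y^2,|y|^3))$ by Taylor's formula. Note also that $\|K_{-y}\|_p=\|K_y\|_p$.

\begin{theorem}\label{asym}
Let Assumption \ref{ass} hold and let $1\leq p\leq\infty$. Then
\[\|F_W-\Phi\|_p\leq A_p(\delta)L+c_\delta L^{3/(2+\delta)}\,,\]
where $c_\delta$ depends only on $\delta$. Moreover,
\[\lim_{\ell\downarrow0}\ \sup_{L\leq\ell}\frac{\|F_W-\Phi\|_p}{L}=A_p(\delta)\,,\]
whether the supremum is taken over all sums or only over sums of i.i.d. variables.
\end{theorem}

\begin{remark}
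The function $\sum_jE[K_{X_j}]$ is the leading term in the sense of Hall \cite{Hall}, and Theorem \ref{asym} follows his point of view. One has $A_\infty(\delta)\to1/(6\sqrt{2\pi})=0.0664\ldots$ as $\delta\uparrow1$, whereas the asymptotically exact constant at $\delta=1$ is Esseen's $0.4097\ldots$.
\end{remark}

We now turn to the random sum \eqref{rs}. Assume that $E|\eta_1|^r<\infty$, and put $a:=E[\eta_1]$, $\sigma^2:=\Var(S_N)>0$ and $W_N:=(S_N-E[S_N])/\sigma$.

\begin{cor}\label{bin}
Let $0<\delta\leq1/100$ and $N\sim\Bin(n,\pi)$ with $0<\pi\leq1$. Then
\[d_\K(W_N,Z)\leq C_n(\delta)\,\frac{n\bigl(\pi E|\eta_1-\pi a|^r+(1-\pi)|\pi a|^r\bigr)}{\sigma^r}\,.\]
Whenever $n\pi\geq1/4$, equality holds for suitable Bernoulli summands.
\end{cor}

\begin{proof}
The sum $S_N$ has the distribution of $\sum_{j=1}^nI_j\eta_j$, where the $I_j$ are independent Bernoulli variables with parameter $\pi$, independent of the $\eta_j$. So Theorem \ref{main} (b) applies. Let $t$ be a maximizer in \eqref{cn}. If $n\pi\geq1/4$, then $t^2/(n+t^2)\leq\pi$, and we can choose $\eta_1$ such that $I_1\eta_1$ is Bernoulli with parameter $t^2/(n+t^2)$. This gives equality.
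\end{proof}

\begin{cor}\label{poi}
Let $0<\delta\leq1/100$ and $N\sim\Poi(\lambda)$. Then
\[d_\K(W_N,Z)\leq C_\infty(\delta)\,\frac{E|\eta_1|^{2+\delta}}{\lambda^{\delta/2}\,(E[\eta_1^2])^{1+\delta/2}}\,.\]
For every $\lambda\geq1/4$, equality holds for suitable Bernoulli summands.
\end{cor}

\begin{proof}
Take $\pi=\lambda/n$ in Corollary \ref{bin} and let $n\to\infty$. The standardized sums converge in distribution, and the bounds converge to the stated one. If $t$ is a maximizer in \eqref{cinf} and $\eta_1$ is Bernoulli with parameter $t^2/\lambda$, then $S_N\sim\Poi(t^2)$ and equality holds.
\end{proof}

The next corollary covers Hypergeometric indices, which are distributed as sums of independent Bernoulli variables by \cite{VM}. We do not claim that it is sharp for a given index.

\begin{cor}\label{hyp}
Let $0<\delta\leq1/100$, and let $N$ be distributed as a finite sum of independent Bernoulli variables, with $E[N]=\alpha$ and $\Var(N)=\gamma^2$. Then
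\[d_\K(W_N,Z)\leq C_1(\delta)\,\frac{(\alpha-\gamma^2)E|\eta_1-a|^r+\gamma^2\bigl(E|\eta_1|^r+|a|^r\bigr)}{\sigma^r}\,.\]
\end{cor}

\begin{proof}
Apply Theorem \ref{main} (a) to $\sum_jI_j\eta_j$, where now $I_j$ has parameter $\pi_j$. By convexity,
\[E|I_j\eta_j-\pi_ja|^r\leq\pi_j^2E|\eta_1-a|^r+\pi_j(1-\pi_j)\bigl(E|\eta_1|^r+|a|^r\bigr)\,.\]
It remains to sum over $j$.
\end{proof}

In the same way, the bound of Theorem \ref{asym} carries over to these three classes of random sums for all $0<\delta<1$. Its proof shows that $A_p(\delta)$ is asymptotically exact for Poisson random sums as well.

\section{Tools from Stein's method}\label{stein}
In the next two lemmas, $S=\sum_j\xi_j$ is a finite sum of independent, centered and square integrable random variables. Both lemmas come from writing $E[Sf(S)]=\sum_jE[\xi_jf(S)]$ and conditioning the $j$-th term on $S-\xi_j$. We will often use the following consequence of Jensen's inequality: if $S'$ is the sum of some of the $\xi_j$, then
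\begin{equation}\label{jensen}
P(S'\leq u-1)\leq E(u-S')_+\leq E(u-S)_+\,,\qquad u\in\R\,.
\end{equation}

The first lemma is a one-sided variant of the concentration inequalities of Chen and Shao \cite{CS}. It is essential for us that its right hand side vanishes when $S=u=0$. For $\eps>0$ put $h_\eps(t):=|t|\min(|t|,\eps)$.

\begin{lemma}\label{conc}
Let $P(S\leq u)>0$, $y:=E[u-S\mid S\leq u]$ and $m:=-E[S\mid S\leq u]=y-u$. Then
\[\sum_jE[h_\eps(\xi_j)]\leq4\eps m+y(2y+u_-+2\eps)\,.\]
\end{lemma}

\begin{proof}
Put $k:=2y+u_-+2\eps$, $\tau:=y+k/2$ and $\varrho:=\tau+\eps$. For $t\geq0$ let
\[\psi(t):=\frac1\tau\int_0^t(\varrho-s)_+\,ds\quad\text{and}\quad g(t):=2\eps+\psi(t)\,,\]
and let $g(t):=0$ for $t<0$. We claim that every centered $\xi$ satisfies
\begin{equation}\label{one}
-E[\xi g(z-\xi)]\geq E[h_\eps(\xi)]\bigl(P(\xi\leq z)-z_+/\tau\bigr)\,,\qquad z\in\R\,.
\end{equation}
With $H:=E[\xi;\xi>z]=-E[\xi;\xi\leq z]\geq0$, the left hand side equals
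\[2\eps H+E\bigl[\xi\bigl(\psi(z_+)-\psi((z-\xi)_+)\bigr)\bigr]\,,\]
and the integrand is nonnegative. This proves \eqref{one} for $z\geq\tau$. For $z<0$ it follows from $H\geq P(\xi\leq z)E[\xi_-]$ and $E[h_\eps(\xi)]\leq2\eps E[\xi_-]$. Now let $0\leq z<\tau$. Since $\psi'\geq1-z/\tau$ on $[0,z+\eps]$, the integrand is at least $(1-z/\tau)h_\eps(\xi)$ on $\{\xi\leq z\}$. Also, $E[h_\eps(\xi);\xi>z]\leq\eps H$. Thus \eqref{one} holds in this case too.

Denote the sum in the lemma by $U$. Apply \eqref{one} to $\xi_j$ with $z=u-(S-\xi_j)$, take expectations, use \eqref{jensen}, sum over $j$ and divide by $P(S\leq u)$. With $Y:=u-S$ this gives
\[U(1-y/\tau)\leq2\eps m+E\bigl[(Y-u)\psi(Y)\bigm|Y\geq0\bigr]\,.\]
For $0\leq t\leq\varrho$ we have
\[(t+u_-)\psi(t)=\frac{t(t+u_-)(2\varrho-t)}{2\tau}\leq\frac{t(2\varrho+u_-)^2}{8\tau}=\frac{tk^2}{2\tau}\,.\]
The resulting bound also holds for $t>\varrho$, where $\psi$ is constant. Hence $U(1-y/\tau)\leq2\eps m+yk^2/(2\tau)$. The lemma follows because $1-y/\tau=k/(2\tau)\geq1/2$.
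\end{proof}

The second lemma bounds the mean overshoot of a level.

\begin{lemma}\label{over}
Suppose that $\xi_j\leq b$ for all $j$, where $b>0$, and that $P(S>u)>0$. Then $\omega:=E[S-u\mid S>u]$ satisfies
\[(\omega+u)(\omega-b)\leq\Var(S)\,.\]
\end{lemma}

\begin{proof}
For a centered $\xi\leq b$ and $z\in\R$ we have
\begin{equation}\label{two}
E[\xi(\xi-z-b);\xi>z]\leq E[\xi^2]\,P(\xi>z)\,.
\end{equation}
Indeed, for $z\geq0$ the left hand side is nonpositive. For $z<0$, the variable $\xi(\xi-z-b)=(\xi-z)(\xi-b)-zb$ is at most $-zb$ on $\{\xi>z\}$ and at least $-zb$ on $\{\xi\leq z\}$. So its conditional mean given $\xi>z$ is at most its mean $E[\xi^2]$.

Using \eqref{two} for $\xi_j$ with $z=u-(S-\xi_j)$ and summing, we obtain $E[S(S-u-b)\mid S>u]\leq\Var(S)$. Now apply Jensen's inequality.
\end{proof}

We also need the bounds of Shevtsova \cite{Sh56} and Goldstein \cite{Gol} under third moments: if $s^2=\Var(S)>0$, then
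\begin{equation}\label{be}
d_\K(S,sZ)\leq\frac{0.56}{s^3}\sum_jE|\xi_j|^3\quad\text{and}\quad d_\W(S,sZ)\leq\frac1{s^2}\sum_jE|\xi_j|^3\,.
\end{equation}

To apply them under Assumption \ref{ass}, we use a truncation which keeps the summands centered. Every centered distribution is a mixture of centered distributions on at most two points, as in the proof of the Skorokhod embedding \cite{Dur}. We may therefore assume that there are independent triples $(X_j,A_j,B_j)$ with $A_j,B_j\geq0$ such that, given $(A_j,B_j)$, the variable $X_j$ is centered and takes values in $\{-A_j,B_j\}$. Let $\F$ be the $\sigma$-field generated by all the $A_j$ and $B_j$. For $\eps>0$ put $\chi_j:=1_{\{A_j+B_j\leq\eps\}}$ and
\begin{gather*}
W_0:=\sum_j\chi_jX_j\,,\qquad R:=W-W_0\,,\qquad V:=\Var(W_0\mid\F)=\sum_j\chi_jA_jB_j\,,\\
v:=E[V]\,,\qquad\beta_\F:=\sum_j\chi_jE\bigl[|X_j|^3\bigm|\F\bigr]\,,\qquad\beta:=E[\beta_\F]\,.
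\end{gather*}
Given $\F$, the variables $W_0$ and $R$ are independent and centered. Moreover, $E[R^2]=1-v$ and
\begin{equation}\label{split}
\Var(V)\leq\eps\beta\,,\qquad L\geq(\eps/2)^\delta(1-v)+\eps^{\delta-1}\beta\,.
\end{equation}
For the first inequality, note that $(A_jB_j)^2\leq E[X_j^4\mid\F]$ and that $|X_j|\leq\eps$ when $\chi_j=1$. For the second, use $|X_j|^r\geq\eps^{\delta-1}|X_j|^3$ when $\chi_j=1$, and otherwise
\[E\bigl[|X_j|^r\bigm|\F\bigr]=A_jB_j\,\frac{A_j^{1+\delta}+B_j^{1+\delta}}{A_j+B_j}\geq A_jB_j\Bigl(\frac{A_j+B_j}2\Bigr)^\delta\,.\]

\section{Proof of Theorems \ref{main} and \ref{asym}}\label{proofs}
The following two lemmas are proved in Section \ref{aux}. The first one treats the lowest atom of a sum of two-point variables.

\begin{lemma}\label{twopoint}
Let Assumption \ref{ass} hold, let $X_j$ take the two values $-a_j<0<b_j$, and suppose that $t:=\sum_ja_j\leq1/2$. Then $P(W=-t)-\Phi(-t)\leq C_1(\delta)L$.
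\end{lemma}

\begin{lemma}\label{num}
\begin{enumerate}[{\normalfont(a)}]
\item If $0<s\leq0.69$ and $c\leq\min(0.46s,0.302)$, then $c+0.37t-0.05t^2\leq\Phi(t/s)$ for all $t\in\R$.
\item For $-1.7\leq x\leq0.6$ we have $\Phi(x)-0.37x-0.05x^2\geq0.475$.
\item Let $0\leq m\leq1.13$. Then $0.4m-m^2/(1+m^2)<0.042$. If, in addition, $0\leq y\leq0.26$ and
\begin{equation}\label{star}
0.0295+y\bigl(0.395-0.53y-0.53\max(y,m)\bigr)\leq0.409m-\frac{m^2}{1+m^2}\,,
\end{equation}
then $y<0.07$ and $m<0.38$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C:=C_1(\delta)$ in case (a) and $C:=C_n(\delta)$ in case (b). For $t\leq1$ we have $L_n(t)\leq t^{-\delta}$ and $(1+t^2/n)^{-n}\geq e^{-t^2}$. The choice $t=0.21$ therefore gives
\begin{equation}\label{c53}
C\geq0.54\cdot0.21^{0.01}>0.53\,.
\end{equation}
Fix $x\in\R$, write $F:=P(W\leq x)$ and $\Delta:=F-\Phi(x)$, and assume that
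\begin{equation}\label{hyp0}
\Delta\geq CL\,.
\end{equation}
We will show that then $\Delta=CL$ and each $X_j$ takes at most two values. This suffices. Indeed, $d_\K(W,Z)$ is the maximum over $x$ of $\Delta$ for one of the sums $W$ and $-W$, and the examples preceding \eqref{cn} then give equality.

\medskip
\noindent\textit{Step 1: We show that $\Delta\geq0.44$.}
Use the decomposition of Section \ref{stein} with $\eps=1/100$. By \eqref{split}, \eqref{c53} and \eqref{hyp0},
\begin{equation}\label{budget}
\Delta\geq\frac{1-v}2+50\beta\,.
\end{equation}
So it is enough to exclude $v\geq0.12$. Let $G:=\{|V-v|\leq0.02\}$. Since $\Var(V)\leq\beta/100$, we have $P(G^c)\leq25\beta$.

Suppose first that $v\geq0.45$, so that $V\geq0.43$ on $G$. Put $f(t):=\Phi(x/\sqrt t)$. By \eqref{be} and $|\Phi''|\leq0.242$, on $G$ we have
\begin{align*}
P(W\leq x\mid\F)&\leq E\Bigl[\Phi\Bigl(\frac{x-R}{\sqrt V}\Bigr)\Bigm|\F\Bigr]+2\beta_\F\\
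&\leq f(V)+0.282\,E[R^2\mid\F]+2\beta_\F\,.
\end{align*}
With $z=x/\sqrt t$, the derivatives of $f$ satisfy
\[|f'(t)|=\frac{|z|\phi(z)}{2t}\leq\frac{0.121}t\quad\text{and}\quad|f''(t)|=\frac{|3z-z^3|\phi(z)}{4t^2}\leq\frac{0.14}{t^2}\,.\]
Hence $f(v)+f'(v)(V-v)+2600(V-v)^2$ is at least $f(V)$ on $G$ and at least $1$ on $G^c$. Taking expectations gives $F\leq f(v)+0.282(1-v)+28\beta$. Also,
\[f(v)-\Phi(x)\leq0.121\log(1/v)\leq0.176(1-v)\,.\]
Thus $\Delta\leq0.458(1-v)+28\beta$. This contradicts \eqref{budget}, because $1-v$ and $\beta$ cannot both vanish.

Now suppose that $0.12\leq v\leq0.45$. Then $\Delta\geq0.275$. This forces $x\leq0.6$ and, by Cantelli's inequality, $x\geq-1.7$. Put
\[c:=0.46\sqrt{v-0.02}\leq0.302\quad\text{and}\quad\Pi(t):=c+0.37t-0.05t^2\leq1\,.\]
On $G$ we have $0.1\leq V\leq0.47$, so \eqref{be} and Lemma \ref{num} (a) yield
\[P(W>x\mid\F)\geq E[\Pi(R-x)\mid\F]-18\beta_\F-1_{G^c}\,.\]
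On $G^c$ this inequality is trivial. It follows that
\[1-F\geq c-0.37x-0.05(x^2+1-v)-43\beta\,,\]
and Lemma \ref{num} (b) gives $\Delta\leq0.525-c+0.05(1-v)+43\beta$. The function $0.525-c$ is convex in $v$. It is less than $0.45(1-v)$ at $v=0.12$ (where $0.380<0.396$) and at $v=0.45$ (where $0.224<0.247$), hence on the whole interval. This again contradicts \eqref{budget}.

\medskip
\noindent\textit{Step 2: We locate $x$ and the mass to its left.}
Let $y:=E[x-W\mid W\leq x]\geq0$ and $m:=y-x\geq0$. We show that
\begin{equation}\label{local}
y\leq0.07\,,\qquad-0.38\leq x\leq0.07\,,\qquad F\geq0.874\,.
\end{equation}
From now on let $h:=h_{0.004}$. For $0<t\leq1$ we have $t(1-t^\delta)\leq\delta t\log(1/t)\leq\delta/e<0.004$, and therefore
\begin{equation}\label{power}
|t|^r\geq t^2-h(t)\,,\qquad t\in\R\,.
\end{equation}
Since $2y+x_-=y+\max(y,m)$, Lemma \ref{conc} and \eqref{hyp0} give
\begin{equation}\label{low}
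\Delta\geq0.53L\geq0.53\Bigl(1-0.016m-y\bigl(y+\max(y,m)+0.008\bigr)\Bigr)\,.
\end{equation}
On the other hand, $(Fm)^2=\Cov(W,1_{\{W\leq x\}})^2\leq F(1-F)$, that is, $F\leq1/(1+m^2)$. By Step 1 we have $F\geq0.44$ and $\Phi(x)\leq0.56$. Hence $m\leq1.13$ and $x\leq0.151$, and the latter implies $\Phi(x)\geq0.4995+0.4x$. Consequently,
\begin{equation}\label{up}
\Delta\leq0.5005+0.4m-\frac{m^2}{1+m^2}-0.4y\,.
\end{equation}
By Step 1 and the first assertion of Lemma \ref{num} (c), this gives $y\leq0.26$. Comparing \eqref{low} with \eqref{up} we obtain \eqref{star}, so $y<0.07$ and $m<0.38$. The bounds on $x=y-m$ follow. Finally, by \eqref{low},
\begin{align*}
F&\geq\Delta+0.4995+0.4(y-m)\\
&\geq1.0295-0.409m+y\bigl(0.395-0.53y-0.53\max(y,m)\bigr)\geq0.874\,.
\end{align*}

\medskip
\noindent\textit{Step 3: We compare $W$ with a sum of two-point variables.}
Put
\[p_j:=P(X_j>1)\,,\quad q_j:=1-p_j>0\,,\quad b_j:=E[X_j\mid X_j>1]\,,\quad a_j:=p_jb_j/q_j\]
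and $w_j:=\Var(X_j\mid X_j>1)$, with $b_j:=1$ and $w_j:=0$ if $p_j=0$. Let $\xi_1,\dotsc,\xi_n$ be independent, where $\xi_j$ has the conditional distribution of $X_j+a_j$ given $X_j\leq1$. These variables are centered. Define
\begin{gather*}
Q:=\prod_jq_j\,,\quad\mu:=\sum_ja_j\,,\quad\theta:=\sum_ja_jb_j\,,\quad L_0:=\sum_j\bigl(q_ja_j^r+p_jb_j^r\bigr)\,,\\
S:=\sum_j\xi_j\,,\quad u:=x+\mu\,,\quad T:=P(S>u)\,,\quad M:=E(u-S)_+\,,
\end{gather*}
and $U:=\sum_jE[h(\xi_j)]$. As $q_ja_j^2+p_jb_j^2=a_jb_j$, decomposing the variances gives
\begin{equation}\label{var}
1-\theta=\sum_j\bigl(q_jE[\xi_j^2]+p_jw_j\bigr)\,.
\end{equation}
We will prove the three inequalities
\begin{align}
\Delta&\leq Q-\Phi(-\mu)-0.52\,U\,,\label{I}\\
Q-\Phi(-\mu)&\leq CL_0+0.517(1-\theta)\,,\label{II}\\
CL_0&\leq CL-0.52(1-\theta)+0.52\,U\,.\label{III}
\end{align}
Their sum is $\Delta\leq CL-0.003(1-\theta)$. With \eqref{hyp0} this forces $\Delta=CL$ and $\theta=1$. By \eqref{var}, each $X_j$ then takes at most two values, as required.

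\smallskip
\textit{Proof of \eqref{I}.}
By \eqref{jensen} for the sum $W$, we have $P(W\leq x,X_j>1)\leq p_jFy$. Since $\sum_jp_j\leq1$, it follows that $Q\geq F(1-y)$. Given that no $X_j$ exceeds $1$, the variable $W$ is distributed as $S-\mu$. Thus $QM\leq E(x-W)_+=Fy$, and
\begin{equation}\label{M}
M\leq\frac y{1-y}\leq0.076\,.
\end{equation}
Next, condition on $\{j:X_j>1\}$ being a given nonempty set $J$. Then $W$ is stochastically larger than $\sum_{j\notin J}\xi_j-\mu+1$. By \eqref{jensen}, the conditional probability of $\{W\leq x\}$ is at most $M$. Therefore
\begin{equation}\label{cond}
F\leq Q(1-T)+(1-Q)M\,.
\end{equation}
Together with \eqref{local} and \eqref{M}, this gives first $Q\geq0.86$ and then $1-T\geq0.86$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{mu}
\mu^2\leq\theta\sum_j\frac{a_j}{b_j}=\theta\sum_j\frac{p_j}{q_j}\leq\theta\Bigl(\frac1Q-1\Bigr)\leq0.41^2\,\theta\,.
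\end{equation}

Let $\bar a:=\max_ja_j\leq\mu$. As $b_j\geq1$, we have $\theta\geq\bar a$ and $1/q_j=1+a_j/b_j\leq1+\bar a$. So \eqref{var} implies $\Var(S)\leq(1+\bar a)(1-\bar a)$. Also, $\xi_j\leq1+\bar a$ and $u\geq\bar a-1$. If $T>0$, Lemma \ref{over} now shows that $\omega\leq2$. In any case,
\[M-u=E(S-u)_+\leq2T\,.\]
Both $x$ and $-\mu$ lie in $[-0.41,0.07]$, so $\Phi(x)-\Phi(-\mu)=\kappa u$ for some $\kappa\in[0.366,0.399]$. From \eqref{cond} we get $\Delta\leq Q-\Phi(-\mu)-\Gamma$, where
\[\Gamma:=QT-(1-Q)M+\kappa u\geq0.29M-(0.43-\kappa)u\,.\]
It remains to check that $\Gamma\geq0.52\,U$. Apply Lemma \ref{conc} to $S$, noting that $E[u-S\mid S\leq u]\leq M/0.86\leq0.0884$. This gives $U\leq0.016u_-+(0.201+u_-)M/0.86$, and hence
\[0.52\,U\leq0.122M+0.009u_-+0.605Mu_-\,.\]
If $u\geq0$, then $u\leq M$, so that $\Gamma\geq0.226M\geq0.52\,U$. If $u<0$, then $u_-\leq0.38$, and \eqref{M} yields
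\[0.605Mu_-=0.4Mu_-+0.205Mu_-\leq0.152M+0.016u_-\,.\]
Hence $0.52\,U\leq0.274M+0.025u_-\leq0.29M+0.031u_-\leq\Gamma$.

\smallskip
\textit{Proof of \eqref{II}.}
If $\theta=0$, the left hand side equals $1/2$. Otherwise put $t:=\mu/\sqrt\theta$ and $D:=Q-\Phi(-t)>0$. By \eqref{mu} we have $t\leq0.41$ and $Q\leq1/(1+t^2)$. For each $j$ with $p_j>0$, take a variable with values $-a_j/\sqrt\theta$ and $b_j/\sqrt\theta$ and probabilities $q_j$ and $p_j$, independently. These variables satisfy Assumption \ref{ass} with $L_0\theta^{-r/2}$ in place of $L$, and their sum equals $-t$ with probability $Q$. Therefore
\[\theta^{r/2}D\leq CL_0\,.\]
In case (a) this is Lemma \ref{twopoint}. In case (b) the two values are $-t/n$ and $1/t$, so it is the definition \eqref{cn}. Furthermore, $1-\theta^{r/2}\leq1.005(1-\theta)$ and
\[\Phi(-\mu)-\Phi(-t)\geq0.366\,t(1-\sqrt\theta)\geq0.183\,t(1-\theta)\,.\]
We conclude that
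\[Q-\Phi(-\mu)\leq CL_0+(1-\theta)(1.005D-0.183t)\,.\]
As $D\leq1/2+0.4t-0.85t^2$, the last factor is at most $0.5025+0.219t-0.85t^2\leq0.517$.

\smallskip
\textit{Proof of \eqref{III}.}
For $s\geq s'$ one has $s|s|^\delta-s'|s'|^\delta\geq2^{-\delta}(s-s')^{1+\delta}$. Integration gives
\[|z-a_j|^r\geq a_j^r-ra_j^{r-1}z+2^{-\delta}|z|^r\,,\qquad z\in\R\,.\]
Since $z^r-z^2$ is convex on $[1,\infty)$, we also have $E[X_j^r;X_j>1]\geq p_j(b_j^r+w_j)$. Hence
\[L\geq L_0+2^{-\delta}\sum_j\bigl(q_jE|\xi_j|^r+p_jw_j\bigr)\,.\]
By \eqref{power} and \eqref{var}, the last sum is at least $1-\theta-U$. It is nonnegative, and $2^{-\delta}C\geq0.52$. This proves \eqref{III} and the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
In the proof of the upper bound, implied constants depend only on $\delta$. Since $\|F_W-\Phi\|_p\leq2$, we may assume that $L$ is small. Use the decomposition of Section \ref{stein} with $\eps=L$. By \eqref{split},
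\[1-v\leq2L^{1-\delta}\leq\tfrac12\,,\qquad\beta\leq L^{2-\delta}\,,\qquad\Var(V)\leq L^{3-\delta}\,.\]
Let $s:=\sqrt v$, and let $Z$ be independent of everything else. Given $\F$, both the Kolmogorov and the Wasserstein distance between $W_0$ and $sZ$ are at most $5\beta_\F+8|V-v|$. This follows from \eqref{be} if $V\geq1/4$, and from the trivial bound $2$ otherwise. Adding $R$ and taking expectations, we obtain
\begin{equation}\label{smooth}
\|F_W-F_{sZ+R}\|_p\leq5\beta+8\sqrt{\Var(V)}=O\bigl(L^{(3-\delta)/2}\bigr)\,.
\end{equation}

The summands $R_j:=(1-\chi_j)X_j$ of $R$ are independent and centered. Following Lindeberg, replace them one at a time by independent centered normal variables $Z_j$ with the same variances. This turns $sZ+R$ into a standard normal variable. Let $Y_j$ be the sum of the other summands at the $j$-th replacement. As the first two moments match, the distribution function at $x$ decreases in this step by
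\[E\Bigl[K_{R_j/s}\Bigl(\frac{x-Y_j}s\Bigr)\Bigr]-E\Bigl[K_{Z_j/s}\Bigl(\frac{x-Y_j}s\Bigr)\Bigr]\,.\]
By Minkowski's inequality and $s\leq1$,
\[\|F_{sZ+R}-\Phi\|_p\leq s^{-r}A_p(\delta)\sum_jE|R_j|^r+O\Bigl(\sum_j\bigl(E[R_j^2]\bigr)^{3/2}\Bigr)\,.\]
The last sum is at most $\sum_j(E|R_j|^r)^{3/r}\leq L^{3/r}$, and $s^{-r}=1+O(L^{1-\delta})$. Since $2-\delta\geq(3-\delta)/2\geq3/r$, the upper bound follows from this and \eqref{smooth}.

For the lower bound, let $y$ be a maximizer in the definition of $A_p(\delta)$. For small $\lambda>0$ let $N\sim\Poi(\lambda)$ be independent of $Z$, and put
\[W^{(\lambda)}:=\sqrt{1-\lambda y^2}\,Z+y(N-\lambda)\,.\]
Conditioning on $N$ and expanding in $\lambda$ gives $\|F_{W^{(\lambda)}}-\Phi-\lambda K_y\|_p=O(\lambda^2)$. Now consider the centered compound Poisson variable with jumps of size $y$ at rate $\lambda$ and jumps of size $\zeta$ at rate $(1-\lambda y^2)/\zeta^2$. It is a standardized Poisson random sum, with Lyapunov ratio $\lambda y^r+(1-\lambda y^2)\zeta^\delta$. As $\zeta\downarrow0$, it converges in distribution to $W^{(\lambda)}$, and this ratio tends to $\lambda y^r$. As in Corollary \ref{poi}, it is in turn a limit of sums of i.i.d. variables whose Lyapunov ratios converge to its own. By Fatou's lemma, or by pointwise convergence if $p=\infty$, the supremum in the theorem is at least
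\[\frac{\|F_{W^{(\lambda)}}-\Phi\|_p}{\lambda y^r}=A_p(\delta)+O(\lambda)\]
whenever $\lambda y^r<\ell$. Letting $\lambda\downarrow0$ completes the proof.
\end{proof}

\section{Proofs of auxiliary results}\label{aux}

\begin{proof}[Proof of Lemma \ref{twopoint}]
We have $\sum_ja_jb_j=1$, so the Cauchy-Schwarz inequality gives
\[\frac1{P(W=-t)}=\prod_j\Bigl(1+\frac{a_j}{b_j}\Bigr)\geq1+\sum_j\frac{a_j}{b_j}\geq1+t^2\,.\]
By \eqref{cn}, it remains to prove that $L\geq L_1(t)$.

Let $g(s):=(1+s^{1+\delta})/(1+s)$. Its derivative has the sign of the increasing function $(1+\delta)s^\delta+\delta s^{1+\delta}-1$. This is negative at $1/4$, because $4^\delta>1+5\delta/4$, and positive at $1$. So $g$ decreases up to a point $s_0\in(1/4,1)$ and increases afterwards. Put
\[\ell(s):=s^{-\delta}g\bigl(\min(s^2,s_0)\bigr)\,,\qquad s>0\,.\]
Then $\ell=L_1$ on $(0,1/2]$. Since $a_j/b_j\leq b_j^{-2}$, we have
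\[L=\sum_ja_jb_j\cdot b_j^\delta\,g(a_j/b_j)\geq\sum_ja_jb_j\,\ell(1/b_j)\,.\]
If $\ell$ is convex, Jensen's inequality gives $L\geq\ell(t)=L_1(t)$.

Now $\ell$ is continuously differentiable, as $g'(s_0)=0$, and it is clearly convex on $[\sqrt{s_0},\infty)$. For $s=e^{-z}<\sqrt{s_0}$ we have $\ell(s)=k(z)$, where
\[k(z):=\frac{\cosh((1+\delta)z)}{\cosh z}=\cosh\delta z+\tanh z\,\sinh\delta z\,.\]
Dropping nonnegative terms and using $\tanh z\leq1$, we find
\begin{align*}
s^2\ell''(s)=k''(z)+k'(z)&\geq\delta\tanh z\,\cosh\delta z-\frac{\sinh\delta z}{\cosh^2z}\\
&\geq\delta\cosh\delta z\,\Bigl(\tanh z-\frac z{\cosh^2z}\Bigr)\geq0\,.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{num}]
(a) For $t\leq0$ we may assume that $c+0.37t>0$. Then
\[\Phi(t/s)\geq\frac12+\frac{0.4t}s\geq\frac{c+0.37t}{0.92s}\geq c+0.37t\,.\]
For $t\geq0$ we have $\Phi(t/s)\geq\Phi(t/0.69)$. This concave function exceeds $0.302+0.37t$ at $t=0$ and at $t=1.8$, where its value is larger than $0.995$. So it does on all of $[0,1.8]$. For $t\geq1.8$, note that the parabola never exceeds $0.302+0.6845<0.995$.

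(b) Call the function $g$. It is concave on $[0,0.6]$, with $g(0)=0.5$ and $g(0.6)>0.485$. On $[-0.3,0]$ the bound $\Phi(x)\geq0.5+0.4x$ gives $g>0.486$. On $[-1.7,-0.3]$ we have $g''(x)=|x|\phi(x)-0.1>0$. There the claim follows from $g(-0.8)>0.4758$ and $|g'(-0.8)|<0.0004$.

(c) Let
\[J(k):=\max_{0\leq m\leq1.13}\Bigl(km-\frac{m^2}{1+m^2}\Bigr)\,,\]
which is an increasing convex function of $k$. The function of $m$ is concave on $[0,1/\sqrt3]$ and convex afterwards. For the four values of $k$ below, it is therefore enough to compare its critical point in $[0,1/\sqrt3]$ with the endpoint $1.13$. The critical point gives the maximum in each case:
\[\begin{array}{l|cccc}
k&0.4&0.409&0.447&0.547\\\hline
\text{maximizer, rounded}&0.220&0.226&0.253&0.341\\
\text{strict upper bound on }J(k)&0.042&0.044&0.053&0.083
\end{array}\]
The first column is the first assertion.

Suppose that \eqref{star} holds with $0.07\leq y\leq0.26$. If $m\leq y$, its left hand side is $0.0295+y(0.395-1.06y)$. This concave function exceeds $0.051>J(0.409)$ at both endpoints, which is impossible. If $m>y$, then \eqref{star} implies
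\[0.0295+y(0.395-0.53y)\leq J(0.409+0.53y)\,.\]
Here the left hand side is concave and the right hand side is convex in $y$. The left hand side exceeds $0.054>J(0.447)$ at $y=0.07$ and exceeds $0.096>J(0.547)$ at $y=0.26$. So this is impossible too, and $y<0.07$.

For $y<0.07$, the left hand side of \eqref{star} is at least $0.0295$ if $m\leq0.67$, and it is positive for all $m\leq1.13$. The right hand side decreases on $[0.38,1.13]$. It is less than $0.0293$ at $m=0.38$ and negative at $m=0.67$. Hence $m<0.38$.
\end{proof}

\begin{thebibliography}{She19}
\bibitem[BK89]{BK} V. Bentkus and K. Kir\v{s}a. Estimates of the proximity of a distribution to the normal law. \textit{Lithuanian Math. J.}, 29, 1989.
\bibitem[BR76]{BR} R. N. Bhattacharya and R. Ranga Rao. \textit{Normal Approximation and Asymptotic Expansions}. Wiley, New York, 1976.
\bibitem[CS01]{CS} L. H. Y. Chen and Q.-M. Shao. A non-uniform Berry-Esseen bound via Stein's method. \textit{Probab. Theory Related Fields}, 120:236--254, 2001.
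\bibitem[Chi02]{Chi} G. P. Chistyakov. A new asymptotic expansion and asymptotically best constants in Lyapunov's theorem. I--III. \textit{Theory Probab. Appl.}, 46--47, 2002--2003.
\bibitem[D\"ob15]{Doe} C. D\"obler. New Berry-Esseen and Wasserstein bounds in the CLT for non-randomly centered random sums by probabilistic methods. arXiv preprint, April 2015.
\bibitem[Dur19]{Dur} R. Durrett. \textit{Probability: Theory and Examples}. Fifth edition, Cambridge University Press, 2019.
\bibitem[Ess56]{Ess} C.-G. Esseen. A moment inequality with an application to the central limit theorem. \textit{Skand. Aktuarietidskr.}, 39:160--170, 1956.
\bibitem[Gol10]{Gol} L. Goldstein. Bounds on the constant in the mean central limit theorem. \textit{Ann. Probab.}, 38:1672--1689, 2010.
\bibitem[Hal82]{Hall} P. Hall. \textit{Rates of Convergence in the Central Limit Theorem}. Pitman, Boston, 1982.
\bibitem[HC26]{HC} H. He and G. Cheng. The Berry-Esseen constant conjecture is eventually true. arXiv:2609.06358, 2026.
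\bibitem[Kat63]{Katz} M. L. Katz. Note on the Berry-Esseen theorem. \textit{Ann. Math. Statist.}, 34:1107--1108, 1963.
\bibitem[KD15]{KD} V. Yu. Korolev and A. V. Dorofeeva. Bounds of the accuracy of the normal approximation to the distributions of random sums under relaxed moment conditions. arXiv:1507.00979, 2015.
\bibitem[KS09]{KS} V. Yu. Korolev and I. G. Shevtsova. An improvement of the Berry-Esseen inequality with applications to Poisson and mixed Poisson random sums. arXiv:0912.2795, 2009.
\bibitem[NS11]{NS} Yu. S. Nefedova and I. G. Shevtsova. On the accuracy of the normal approximation to distributions of Poisson random sums. \textit{Inform. Primen.}, 5(1):39--45, 2011.
\bibitem[She10]{Sh56} I. G. Shevtsova. An improvement of convergence rate estimates in the Lyapunov theorem. \textit{Dokl. Math.}, 82:862--864, 2010.
\bibitem[She11]{ShAE} I. G. Shevtsova. On the asymptotically exact constants in the Berry-Esseen-Katz inequality. \textit{Theory Probab. Appl.}, 55:225--252, 2011.
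\bibitem[She14]{ShCP} I. G. Shevtsova. On the accuracy of the normal approximation to compound Poisson distributions. \textit{Theory Probab. Appl.}, 58:138--158, 2014.
\bibitem[She19]{ShBook} I. G. Shevtsova. Estimates of the accuracy of asymptotic probability models (in Russian). arXiv:1912.06482, 2019.
\bibitem[VM82]{VM} V. A. Vatutin and V. G. Mikhailov. Limit theorems for the number of empty cells in an equiprobable scheme for group allocation of particles. \textit{Theory Probab. Appl.}, 27:734--743, 1982.
\end{thebibliography}
\end{document}
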